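\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\title{Convergence of drainage networks with general branching\\ and crossing paths to the Brownian net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ravishankar and Saha recently proved that Howard's drainage network converges to the Brownian net when it branches, with small probability, at vertices having two nearest open vertices. We prove convergence for an arbitrary branching rule. The number of branches may be unbounded, the branches may depend on the environment, and paths may cross. The exact condition is that the spread $D$ of the branches satisfies $\P(D>r)=o(r^{-2})$. This follows from an invariance principle for networks with independent levels, in which the underlying coalescing paths may themselves cross and be dependent. For independent walks it extends a theorem of Sun, Swart and Yu to non-binary branching, and replaces their $(3+\eta)$-th moment assumption on the step $X$ by the necessary and sufficient condition $\P(|X|>r)=o(r^{-3})$.
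\end{abstract}

\section{Introduction and our result}
\label{sec:Intro}

The Brownian web is the family of coalescing Brownian motions issued from all points of the space-time plane. It goes back to Arratia \cite{A79} and T\'oth and Werner \cite{TW98}, and Fontes et al.\ \cite{FINR04} realised it as a random compact set of paths. Allowing the paths to branch leads to the Brownian net of Sun and Swart \cite{SS08}, constructed independently by Newman et al.\ \cite{NRS10}. Many models are known to converge to the web (see the survey \cite{SSS17}, and \cite{CLPZ26} for a recent invariance principle for non-crossing flows). For the net, convergence is known only for a few particular branching mechanisms. The purpose of this paper is to remove the restriction on the mechanism.

In the drainage network of Howard \cite{H71}, studied rigorously by Gangopadhyay et al.\ \cite{GRS04}, each vertex drains into the nearest open vertex of the next level. Its paths interact at all distances, but they do not cross. Coletti et al.\ \cite{CFD09} proved that it converges to the Brownian web, and Coletti and Valle \cite{CV14} did the same for a variant with crossing paths. Santos et al.\ \cite{SVZ24} let a vertex with two nearest open vertices drain into both with small probability, and showed that all limit points contain a Brownian net. Ravishankar and Saha \cite{RS26} proved that the limit is exactly the net. This branching rule keeps the graph planar, and the proof in \cite{RS26}, which builds on the work of Etheridge et al.\ \cite{EFS17} on the spatial $\Lambda$-Fleming--Viot process, uses the dual graph.

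To our knowledge, the only earlier convergence theorem to the net with crossing paths is that of Sun et al.\ \cite{SSY24}. It concerns independent walks whose steps have a finite $(3+\eta)$-th moment, and which branch by taking two independent steps. The proof compares the system with one that has a product invariant law. It is conjectured in \cite[Section 1.2]{SSY24} that non-binary branching also leads to the net, and noted that new techniques are needed when this comparison is unavailable. Our result contains the main theorems of both \cite{RS26} and \cite{SSY24}, and proves this conjecture under optimal tail conditions.

We use neither a dual graph nor an invariant law. The main device is to switch on the branching one level at a time, as in Duhamel's formula. A new branch survives for time $u$ with probability of order $u^{-1/2}$. Hence the number of particles satisfies a linear Volterra inequality with an integrable kernel. The same interpolation gives the speed of the rightmost descendant of a set. This speed is the same for one initial point as for two, and therefore crossings of rightmost descendants disappear in the limit.

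Several other ingredients are borrowed. The limit is identified through the hopping and wedge constructions of \cite{SS08}. The tightness proof follows the multiscale scheme of Belhaouari et al.\ \cite{BMSV06}, also used in \cite{SSY24}, combined with an iteration of Hoffmann-J{\o}rgensen type. Deriving a density bound from a coalescence time estimate is an idea from \cite{NRS05}. Lyapunov functions were used for collision times of Howard paths in \cite{CSST}, and covariances were used to identify limits of dependent paths in \cite{NT15}.

The results are stated in Subsection \ref{subsec:Model}. Section \ref{sec:Net} collects what we need about the Brownian net. Section \ref{sec:Base} deals with the network without branching, and Section \ref{sec:Branch} with the effect of branching. Tightness is proved in Section \ref{sec:Tight}, and the extreme descendants are studied in Section \ref{sec:Edge}. The proofs are completed in Section \ref{sec:Proof}.

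\subsection{Networks with general branching and our main results}
\label{subsec:Model}

Fix sequences $\e_n\downarrow0$ in $(0,1]$ and $\beta_n\in[0,1]$ with $\beta_n/\e_n\to b\in[0,\infty)$. For a network whose steps, in the absence of branching, have variance $\sigma^2$, put
\[
S_n(x,t):=(\e_nx/\sigma,\ \e_n^2t).
\]
This map acts on paths through their graphs. For $b_-\le b_+$ let $\NN_{b_-,b_+}$ be the Brownian net whose leftmost and rightmost paths have drifts $b_-$ and $b_+$. Thus $\NN_{0,0}$ is the Brownian web. Convergence in distribution, written $\Rightarrow$, refers to the Hausdorff topology recalled in Section \ref{sec:Net}.

We begin with the Howard network. Let $B_{(x,t)}$, $(x,t)\in\Z^2$, be i.i.d.\ Bernoulli variables with parameter $p\in(0,1)$, and call $(x,t)$ open if $B_{(x,t)}=1$. For $(x,t)\in\Z^2$ let $(h_t(x),t+1)$ be the open vertex of level $t+1$ nearest to $(x,t+1)$. Ties are broken by independent fair signs $R_{(x,t)}$. The step $h_0(0)$ is symmetric, with variance
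\[
\sigma^2=\frac{(1-p)(2-2p+p^2)}{p^2(2-p)^2}.
\]
A \emph{branching rule} is a family of random finite sets $\Psi_t(x)$ with
\[
h_t(x)\in\Psi_t(x)\subset\{y:(y,t+1)\text{ is open}\},
\]
such that the sequences $(B_{(x,t+1)},R_{(x,t)},\Psi_t(x)-x)_{x\in\Z}$ are stationary in $x$ and i.i.d.\ in $t$. No mixing in $x$ is required. Independently of everything else, each vertex branches with probability $\beta_n$. A branching vertex $(x,t)$ is joined to all of $\Psi_t(x)\times\{t+1\}$, and any other vertex only to $(h_t(x),t+1)$. Let $\NN^n_{\rm How}$ be the set of linearly interpolated paths that start at open vertices and follow these edges. Put $D:=\diam\Psi_0(0)$.

\begin{theorem}
\label{thm:Howard}
Consider the Howard network with any branching rule.
\begin{itemize}
\item[(i)] If $r^2\P(D>r)\to0$ as $r\to\infty$, then $\overline{S_n(\NN^n_{\rm How})}\Rightarrow\NN_{b_-,b_+}$, where
\[
b_-=\frac b\sigma\,\E\min\Psi_0(0),\qquad b_+=\frac b\sigma\,\E\max\Psi_0(0).
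\]
\item[(ii)] Suppose that $b>0$ and $\inf_n\e_{n+1}/\e_n>0$. If $r^2\P(D>r)\not\to0$, then the sequence $\overline{S_n(\NN^n_{\rm How})}$ is not tight.
\end{itemize}
\end{theorem}

\begin{remark}
The model of \cite{SVZ24,RS26} is the case in which $\Psi_t(x)$ consists of the one or two nearest open vertices. Then
\[
\E\max\Psi_0(0)=\sum_{k\ge1}kp^2(1-p)^{2k-1}=\frac{1-p}{(2-p)^2},
\]
and we recover \cite[Theorem 1.2]{RS26}, up to the normalisation of space. Other admissible rules are to drain into the $k$ nearest open vertices, or into all open vertices within a random distance. In general the resulting graph is not planar, and we make no statement about dual graphs.
\end{remark}

We now describe the general setting. For each $n$ let $(h_t,H^n_t)$, $t\in\Z$, be i.i.d.\ pairs, which we call \emph{levels}. Here $h_t:\Z\to\Z$ is a random map whose law does not depend on $n$, and $H^n_t(x)$ is a finite subset of $\Z$ containing $h_t(x)$. We assume that $(h_0(x)-x,H^n_0(x)-x)_{x\in\Z}$ is stationary. Join $(x,t)$ to all of $H^n_t(x)\times\{t+1\}$. Let $\NN^n$ be the set of linearly interpolated paths that start in $\Z^2$ and follow these edges, and put $\XX_n:=\overline{S_n(\NN^n)}$.

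For $s\le t$ write $h_{s,t}:=h_{t-1}\circ\dots\circ h_s$. Let $X:=h_0(0)$, $\sigma^2:=\E X^2$ and $D_n:=\diam H^n_0(0)$, and put $\psi_q(u):=\min(u,u^q)$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] $\E X=0$, and $r^3\P(|X|>r)\to0$ as $r\to\infty$.
\item[(A2)] $c(d):=\E[h_0(0)(h_0(d)-d)]\to0$ as $|d|\to\infty$.
\item[(A3)] For every $d$ there is a $t$ with $\P(h_{0,t}(0)=h_{0,t}(d))>0$.
\item[(B1)] $\E D_n=O(\e_n)$.
\item[(B2)] $\E\psi_q(\e_nD_n)=o(\e_n^3)$ for some $q\in[1,\infty)$.
\end{itemize}
Note that (A3) forces $\sigma>0$. For finite non-empty $A\subset\Z$ define
\[
m^-(A):=\lim_{t\to\infty}\E\min h_{0,t}(A),\qquad m^+(A):=\lim_{t\to\infty}\E\max h_{0,t}(A).
\]
By Lemma \ref{lem:Set} below these limits exist, and the numbers
\[
b_{\pm,n}:=\frac{\E\,m^\pm(H^n_0(0))}{\sigma\e_n}
\]
are bounded in $n$ and satisfy $b_{-,n}\le0\le b_{+,n}$.

\begin{theorem}
\label{thm:Main}
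Under {\rm(A1)--(A3)}, {\rm(B1)} and {\rm(B2)}, the sequence $\XX_n$ is tight. If moreover $b_{\pm,n}\to b_\pm$, then $\XX_n\Rightarrow\NN_{b_-,b_+}$.
\end{theorem}

Here are two further applications. For the first, let $(X,\Psi)$ consist of a random integer and a random finite set containing it. Assume that $\E X=0$, that $\E X^2<\infty$, and that the differences of the possible values of $X$ generate $\Z$. Attach independent copies $(X_{x,t},\Psi_{x,t})$ to the vertices and put $h_t(x)=x+X_{x,t}$. Independently for each vertex, let $H^n_t(x)$ be $x+\Psi_{x,t}$ with probability $\beta_n$, and $\{h_t(x)\}$ otherwise.

\begin{corollary}
\label{cor:Indep}
For these branching-coalescing random walks, if
\[
r^3\P(|X|>r)\to0\qquad\text{and}\qquad r^2\P(\diam\Psi>r)\to0,
\]
then $\XX_n\Rightarrow\NN_{b_-,b_+}$ with $b_\pm=b\,\E m^\pm(\Psi)/\sigma$. If $\inf_n\e_{n+1}/\e_n>0$, then the first condition is necessary for tightness, and so is the second when $b>0$.
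\end{corollary}

For the second application, consider the network of \cite{CV14}. Each vertex draws an independent copy of a positive integer variable $\zeta$, and drains into the $\zeta$-th nearest open vertex of the next level, ties being broken by fair coins. Convergence to the web is proved in \cite{CV14} for bounded $\zeta$, and conjectured there for $\E\zeta^5<\infty$.

\begin{corollary}
\label{cor:CV}
If $\E\zeta^3<\infty$, this network satisfies {\rm(A1)--(A3)}. Hence it converges to the Brownian web, and Theorem \ref{thm:Main} applies to all its branching versions that satisfy {\rm(B1)} and {\rm(B2)}.
\end{corollary}

\section{Brownian web and net}
\label{sec:Net}

\subsection{The space of compact sets of paths}

We use the topology of \cite{FINR04}. Let $\R^2_c$ be the compactification of $\R^2$ given by the coordinates $(\tanh(x)/(1+|t|),\tanh t)$. Let $\Pi$ be the space of continuous paths $\pi$ in $\R^2_c$, each defined from a starting time $\sigma_\pi\in[-\infty,\infty]$ onwards, with the metric
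\[
d_\Pi(\pi,\pi')=|\tanh\sigma_\pi-\tanh\sigma_{\pi'}|\vee\sup_{t\ge\sigma_\pi\wedge\sigma_{\pi'}}\frac{|\tanh\pi(t\vee\sigma_\pi)-\tanh\pi'(t\vee\sigma_{\pi'})|}{1+|t|}.
\]
The compact subsets of $\Pi$, with the Hausdorff metric, form a Polish space $\mathcal H$. For $K\subset\Pi$ put
\[
w_M(K,\theta):=\sup\{|\pi(t)-\pi(s)|:\pi\in K,\ \sigma_\pi\le s\le t\le s+\theta,\ |s|\le M,\ |\pi(s)|\le M\}.
\]
By the Arzel\`a--Ascoli theorem, $K$ is precompact if and only if $w_M(K,\theta)\to0$ as $\theta\downarrow0$ for every $M$. Correspondingly (compare \cite[Appendix B]{FINR04}), the closures of random precompact sets $K_n$ form a tight sequence in $\mathcal H$ if and only if
\begin{equation}
\label{eq:TightCrit}
\lim_{\theta\downarrow0}\limsup_{n\to\infty}\P(w_M(K_n,\theta)>\eta)=0\qquad\text{for all }M,\eta>0.
\end{equation}

\subsection{Brownian net}

This subsection is taken from \cite[Sections 1--3]{SS08}. The drifts there are $\pm1$; the general case follows by a shear and a diffusive rescaling.

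Suppose that $\mu:=b_+-b_->0$. A \emph{left-right pair} started from $L_0\le R_0$ is the solution of
\begin{equation}
\label{eq:LR}
\begin{gathered}
L_t=L_0+B^l(I_t)+B^c(J_t)+b_-t,\qquad R_t=R_0+B^r(I_t)+B^c(J_t)+b_+t,\\
L_t\le R_t,\qquad I_t+J_t=t,\qquad\int_0^t\one_{\{L_s<R_s\}}\,dJ_s=0.
\end{gathered}
\end{equation}
Here $B^l,B^r,B^c$ are independent standard Brownian motions, and $I,J$ are non-decreasing and vanish at $0$. Put
\[
Y(u)=R_0-L_0+B^r(u)-B^l(u)+\mu u,\qquad\Sigma(u)=\sup_{v\le u}Y(v)^-.
\]
Since $R_t-L_t=Y(I_t)+\mu J_t$, Skorokhod's lemma gives $\mu J_t=\Sigma(I_t)$. Thus $I$ is the inverse of $u\mapsto u+\Sigma(u)/\mu$. In particular, on any initial time interval on which \eqref{eq:LR} holds, $(L,R)$ is a fixed function of the initial state and the three Brownian motions. The zero set of $Y+\Sigma$ is the support of $d\Sigma$. Hence, almost surely,
\begin{equation}
\label{eq:Sticky}
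\text{every open interval that meets $\{t:L_t=R_t\}$ meets it in positive measure.}
\end{equation}

A finite system of \emph{left-right coalescing Brownian motions} is constructed in stages. Each path is of left or right type. At the beginning of a stage, identify paths that have the same type and position. List the paths in increasing order, putting a left path before a right path at the same position. A left path immediately followed by a right path forms a block, and each remaining path is a block on its own. The blocks evolve independently, as left-right pairs or as Brownian motions with drift $b_-$ (left) or $b_+$ (right). The stage ends when two blocks meet or a new path starts. There are finitely many stages, and the laws obtained are consistent. If $b_-=b_+=0$, the term will mean ordinary coalescing Brownian motions, regardless of type.

Let $(l^z,r^z)_{z\in\Q^2}$ be such a system, with a left and a right path starting from every $z\in\Q^2$. The closures $\WW^l$ of $\{l^z\}$ and $\WW^r$ of $\{r^z\}$ are Brownian webs with drift. They determine dual webs $\widehat\WW^l,\widehat\WW^r$ of backward paths. Paths of $\widehat\WW^l$ do not cross paths of $\WW^l$, and paths of $\widehat\WW^r$ do not cross paths of $\WW^r$.

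If $\pi(t)=\pi'(t)$ and $t>\sigma_\pi\vee\sigma_{\pi'}$, then \emph{hopping} at time $t$ produces the path that follows $\pi$ until $t$ and $\pi'$ afterwards. Next, let $\widehat r\in\widehat\WW^r$ and $\widehat l\in\widehat\WW^l$ satisfy $\widehat r(s)<\widehat l(s)$, where $s$ is the smaller of their starting times. Let $u\ge-\infty$ be the time at which they first meet, going backwards from $s$. Their \emph{wedge} is
\[
W=\{(x,t):u<t<s,\ \widehat r(t)<x<\widehat l(t)\}.
\]
A path $\pi$ \emph{enters $W$ from outside} if $(\pi(t_1),t_1)\notin\overline W$ and $(\pi(t_2),t_2)\in W$ for some $\sigma_\pi<t_1<t_2$.

\begin{theorem}[Theorems 1.3, 1.9, 1.10 and Proposition 1.4 of \cite{SS08}]
\label{thm:SS}
Almost surely the following sets coincide:
\begin{itemize}
\item[(a)] the closure of the set of paths obtained from $\{l^z,r^z:z\in\Q^2\}$ by hopping finitely many times;
\item[(b)] the set of paths in $\Pi$ that enter no wedge from outside.
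\end{itemize}
This set is the Brownian net $\NN_{b_-,b_+}$.
\end{theorem}

\subsection{Martingale conditions for the left and right paths}

\begin{lemma}
\label{lem:Mart}
Let $b_-\le0\le b_+$. Let $\pi^1,\dots,\pi^k$ be continuous random paths with deterministic starting points, each of left or right type. Suppose that the following hold.
\begin{itemize}
\item[(a)] In a common filtration, each $\pi^i$ is a Brownian motion of unit variance, with drift $b_-$ or $b_+$ according to its type.
\item[(b)] $\int\one_{\{\pi^i\ne\pi^j\}}\,d\langle\pi^i,\pi^j\rangle=0$ for all $i,j$.
\item[(c)] If $\pi^i$ is of left type or $\pi^j$ is of right type, then almost surely $\pi^i(t)<\pi^j(t)$ implies $\pi^i\le\pi^j$ on $[t,\infty)$.
\end{itemize}
Then $\pi^1,\dots,\pi^k$ are left-right coalescing Brownian motions.
\end{lemma}

\begin{proof}
Take $i,j$ as in (c) and write $U:=\pi^j-\pi^i=N+\nu t$, where $N$ is a continuous martingale and $\nu\in\{0,\mu\}$. Let $\tau$ be the first time at which $U$ is defined and non-negative. Suppose that $U(t)<0$ for some $t>\tau$. Then $U\le0$ on $[\tau,t]$ by (c), so $N\le N(\tau)$ on $[\tau,t]$. As $N$ is a time-changed Brownian motion, this forces $N$ to be constant on $[\tau,t]$, outside a null event. This contradicts $U(t)<0$. Hence $U\ge0$ after $\tau$. If $\nu=0$, then $U$ is a non-negative local martingale after $\tau$, so it is absorbed at $0$. Therefore paths of equal drift coalesce when they meet, and the two paths of a block stay ordered.

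By the occupation times formula, $\int\one_{\{\pi^i=\pi^j\}}\,d\langle\pi^i-\pi^j\rangle=0$. Now condition on the past at the beginning of a stage, and stop all processes at its end. To a block with one path attach the martingale part of that path. To a block $(L,R)$, with martingale parts $N^L,N^R$, attach the three martingales
\[
\int\one_{\{L<R\}}\,dN^L,\qquad\int\one_{\{L<R\}}\,dN^R,\qquad\int\one_{\{L=R\}}\,dN^L=\int\one_{\{L=R\}}\,dN^R.
\]
Their quadratic variations are $I$, $I$ and $J$, where $J_t=\int_0^t\one_{\{L_s=R_s\}}ds$ and $I_t=t-J_t$. By (b), all the attached martingales are mutually orthogonal. Knight's theorem \cite[Section V.1]{RY99} represents them, on an enlarged space, as independent Brownian motions evaluated at their quadratic variations. So during the stage each pair solves \eqref{eq:LR}, and different blocks are driven by independent Brownian motions. This identifies the law of the stage, and we conclude by induction over the stages. If $\mu=0$, the same argument applies with one block for each occupied position.
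\end{proof}

\section{Evolution of paths without branching}
\label{sec:Base}

From here until the end of Subsection \ref{subsec:ProofMain} we assume (A1)--(A3), (B1) and (B2). These assumptions are invariant under reflection of space, so we often state only the one of two symmetric assertions that concerns maxima. Constants $C$ may change from line to line. They may depend on the model and on fixed bounds $T,M$ for rescaled time and space, but not on $n$. Any other dependence is shown by a subscript. We write $|A|$ for the cardinality of a set $A$.

\subsection{Joint evolution of two paths}

\begin{lemma}
\label{lem:Two}
Let $d\ge1$ and $Z_t:=h_{0,t}(d)-h_{0,t}(0)$. For all $t\ge0$,
\[
\E Z_t^-\le C\min(d^{1/2},t^{1/3})\qquad\text{and}\qquad\P(Z_t\ne0)\le\frac{Cd}{\sqrt{t+1}}.
\]
\end{lemma}

\begin{proof}
The process $Z$ is a martingale, and a Markov chain absorbed at $0$. Its increment $\Delta_z$ from the state $z$ is a difference of two variables distributed as $X$. Hence $\P(|\Delta_z|>r)\le Cr^{-3}$ uniformly in $z$. The variance $\E\Delta_z^2=2\sigma^2-2c(z)$ is positive for $z\ne0$ by (A3), and tends to $2\sigma^2$ by (A2). So there are $v_0>0$ and $K_0<\infty$ with
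\begin{equation}
\label{eq:Var}
\E[\Delta_z^2;|\Delta_z|\le K_0]\ge v_0\qquad\text{for all }z\ne0.
\end{equation}

Let $V(z):=z^-+|z|^{1/2}$. The quantity $|1+u|^{1/2}-1-u/2$ is at most $-u^2/32$ for $|u|\le1$, and at most $|u|$ for all $u$. Since $\E\Delta_z=0$, for $z\ne0$ we get
\[
\E V(z+\Delta_z)-V(z)\le2\E[|\Delta_z|;|\Delta_z|>|z|]-\tfrac1{32}|z|^{-3/2}\E[\Delta_z^2;|\Delta_z|\le|z|].
\]
The first term on the right is $O(z^{-2})$. By \eqref{eq:Var}, the drift of $V(Z)$ is therefore positive at only finitely many states, all of them non-zero. These states are transient by (A3), so the expected number of visits to them is bounded uniformly in the initial state. It follows that $\E Z_t^-\le\E V(Z_t)\le\sqrt d+C$. We also have $\E Z_t^-\le\E(Z_t-d)^2/d\le4\sigma^2t/d$. These two bounds give the first assertion, and also $\E|Z_t|=d+2\E Z_t^-\le Cd$.

For $K\ge K_0$ let $g(z)=z^2$ if $|z|\le2K$, and $g(z)=4K|z|-4K^2$ otherwise. This function is convex and $0\le g(z)\le4K|z|$. By \eqref{eq:Var}, the submartingale $g(Z)$ has drift at least $v_0$ when $0<|Z|\le K$. Thus
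\[
v_0\sum_{s<t}\P(0<|Z_s|\le K)\le\E g(Z_t)\le CKd.
\]
Moreover $\P(|Z_s|>K)\le Cd/K$. As $\P(Z_s\ne0)$ is non-increasing in $s$, we obtain $t\,\P(Z_t\ne0)\le Cd(K+t/K)$. For $t\ge1$ take $K=K_0\sqrt t$.
\end{proof}

\subsection{Evolution of a set of paths}

\begin{lemma}
\label{lem:Set}
Let $A\subset\Z$ be finite and non-empty, with diameter $d$.
\begin{itemize}
\item[(i)] $\E|h_{0,t}(A)|\le1+Cd/\sqrt{t+1}$, and $\P(0\in h_{0,t}(\Z))\le C/\sqrt{t+1}$.
\item[(ii)] The sequence $m_t^+(A):=\E\max h_{0,t}(A)$ is non-decreasing, and its limit satisfies $m^+(A)-m^+_t(A)\le Cd(t+1)^{-1/6}$.
\item[(iii)] $\P(\max h_{0,t}(A)>\max A+r)\le C\sqrt t/r$ for all $r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The number $|h_{0,t}(A)|-1$ is at most the number of integers $x\in[\min A,\max A)$ with $h_{0,t}(x)\ne h_{0,t}(x+1)$. So Lemma \ref{lem:Two} gives the first bound. By stationarity $\E|h_{0,t}^{-1}(0)|=1$, so this preimage has a largest element whenever it is non-empty. By stationarity again,
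\[
\P(0\in h_{0,t}(\Z))\le\sum_x\P\bigl(h_{0,t}(x)=0\ne h_{0,t}(x+1)\bigr)=\P\bigl(h_{0,t}(0)\ne h_{0,t}(1)\bigr).
\]

(ii) A maximum of martingales is a submartingale, which gives monotonicity. If $F$ is a finite set with maximum $y$, then
\[
\max h_{0,u}(F)\le h_{0,u}(y)+\sum_{x\in F\setminus\{y\}}(h_{0,u}(x)-h_{0,u}(y))^+ .
\]
So $m^+_u(F)\le\max F+C(|F|-1)u^{1/3}$ by Lemma \ref{lem:Two}. Applying this to $F=h_{0,t}(A)$ and using (i), we get $m^+_{2t+1}(A)-m^+_t(A)\le Cd(t+1)^{-1/6}$. Now sum along the iterates of $t\mapsto2t+1$.

(iii) We may assume that $\max A=0$ and $r\ge\sqrt t\ge1$. Put $t_j=(2^j-1)\wedge t$, and let $J$ be the first index with $t_J=t$. For $j<J$ put $r_j=ar(2^j/t)^{1/4}$, where the absolute constant $a>0$ is so small that $\sum_{j<J}r_j\le r$. Note that $r_j\ge a$. Let $a_j=\sum_{i<j}r_i$. On the event in question there are $j<J$ and $x\in h_{0,t_j}(\Z)$ with $x\le a_j$ and $h_{t_j,t_{j+1}}(x)>a_j+r_j$. By (i), independence of the levels and Chebyshev's inequality, this has probability at most
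\[
\sum_{j<J}C2^{-j/2}\sum_{i\ge0}\frac{\sigma^22^j}{(r_j+i)^2}\le C\sum_{j<J}\frac{2^{j/2}}{r_j}\le\frac{C\sqrt t}r.\qedhere
\]
\end{proof}

\section{The effect of branching}
\label{sec:Branch}

We drop the index $n$ from $\e_n$ and $H^n$, and write $[t]:=\lfloor t\e^{-2}\rfloor$. Let $H_{s,t}(A)$ be the set of positions at time $t$ of the paths of $\NN^n$ that start in $A\times\{s\}$. Its elements are the \emph{descendants} of $A$.

Let $\Lambda:=\max\{|y|:y\in H_0(0)\}$, so that $\Lambda\le|X|+D_n$. Since $\psi_q$ decreases with $q$, we may assume that $q\ge4$ in (B2). By (A1) and dominated convergence,
\begin{equation}
\label{eq:DCT}
\e^{-3}\E\psi_4(\e|X|)=\int_0^\infty\psi_4'(u)\,\e^{-3}\P(|X|>u/\e)\,du\to0.
\end{equation}
As $\psi_q(u+v)\le2^q(\psi_q(u)+\psi_q(v))$, it follows that
\begin{equation}
\label{eq:lambda}
\lambda_n:=\e^{-3}\E\psi_q(\e\Lambda)\to0.
\end{equation}
For $u\ge1$ put $y_u:=\E\max h_{1,u}(H_0(0))$. This is the mean gain after $u$ steps that is due to branching in the first step. Its limit as $u\to\infty$ is $y_\infty=\sigma\e b_{+,n}$. Since $\max H_0(0)\le X+D_n$, Lemma \ref{lem:Set}(ii) and (B1) give
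\begin{equation}
\label{eq:y}
0\le y_u\le y_\infty\le C\e,\qquad y_\infty-y_u\le C\e u^{-1/6}.
\end{equation}

\subsection{Switching on the branching level by level}

\begin{proposition}
\label{prop:Duhamel}
Let $A$ be finite and non-empty, and put $\xi_s:=H_{0,s}(A)$. For $0\le t\le T\e^{-2}$,
\begin{gather}
\E|\xi_t|\le C\Bigl(1+\frac{\diam A}{\sqrt{t+1}}\Bigr),\qquad\E|H_{0,t}(0)|\le1+C\e\sqrt t,\label{eq:Count}\\
\rho(t):=\P(0\in H_{0,t}(\Z))\le\frac C{\sqrt{t+1}},\label{eq:Density}\\
\sum_{s<t}\P(|\xi_s|=1)\,y_{t-s}\le\E[\max\xi_t-\max h_{0,t}(A)]\le\sum_{s<t}\E|\xi_s|\,y_{t-s}.\label{eq:Gain}
\end{gather}
\end{proposition}

\begin{proof}
Fix $t$. For $0\le s\le t$ let $F_s:=h_{s,t}(\xi_s)$, the set reached at time $t$ when branching is allowed only in the first $s$ steps. Then $F_0=h_{0,t}(A)$ and $F_t=\xi_t$. For $s<t$,
\[
F_{s+1}=\bigcup_{x\in\xi_s}G_s(x),\qquad\text{where }G_s(x):=h_{s+1,t}(H_s(x))\ni h_{s,t}(x).
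\]
The family $(G_s(x),h_{s,t}(x))_{x\in\Z}$ is independent of $\xi_s$. We have
\[
0\le\max F_{s+1}-\max F_s\le\sum_{x\in\xi_s}\bigl(\max G_s(x)-h_{s,t}(x)\bigr),
\]
with equality on the right if $|\xi_s|=1$. Each summand has mean $y_{t-s}$. Summing over $s$ proves \eqref{eq:Gain}.

By Lemma \ref{lem:Set}(i) and (B1), $\E(|G_s(x)|-1)\le C_0\e/\sqrt{t-s}$ for a constant $C_0$. Define
\[
\mathcal Kf(t):=C_0\e\sum_{s<t}\frac{f(s)}{\sqrt{t-s}}.
\]
The set $F_{s+1}\setminus F_s$ is covered by the sets $G_s(x)\setminus\{h_{s,t}(x)\}$, $x\in\xi_s$. So $f(t):=\E|\xi_t|$ satisfies
\begin{equation}
\label{eq:Volterra}
f(t)\le1+\frac{C\diam A}{\sqrt{t+1}}+\mathcal Kf(t).
\end{equation}
The same covering holds for $A=\Z$. In that case stationarity gives
\[
\P(0\in F_{s+1}\setminus F_s)\le\rho(s)\sum_x\P\bigl(0\in G_s(x)\setminus\{h_{s,t}(x)\}\bigr)=\rho(s)\,\E(|G_s(0)|-1).
\]
Hence $\rho(t)\le C/\sqrt{t+1}+\mathcal K\rho(t)$.

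Both inequalities have the form $f\le g+\mathcal Kf$ with $g(t)=a+a'/\sqrt{t+1}$. In particular $f$ is finite, by induction. On $[0,T\e^{-2}]$ we have $\mathcal Kg\le C(a+a'\e)$, so $w:=(f-g)^+$ satisfies $w\le C(a+a'\e)+\mathcal Kw$. Choose $\gamma$, independent of $n$, such that
\[
C_0\e\sum_{u\ge1}e^{-\gamma\e^2u}u^{-1/2}\le C_0\sqrt{\pi/\gamma}\le\tfrac12 .
\]
Multiplying the inequality for $w$ by $e^{-\gamma\e^2t}$ and maximising over $t\le T\e^{-2}$, we get $w\le2Ce^{\gamma T}(a+a'\e)$. Since $\e\le C/\sqrt{t+1}$, this gives $f\le Cg$. We have proved \eqref{eq:Density} and the first bound in \eqref{eq:Count}. The second follows by inserting the first into \eqref{eq:Volterra} with $A=\{0\}$.
\end{proof}

\subsection{Nearby descendants}

For finite $F\subset\Z$, let $\chi_\delta(F)$ be the number of pairs of consecutive points of $F$ at distance at most $\delta/\e$.

\begin{lemma}
\label{lem:Close}
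Suppose that $|A|\le2$ or $\diam A\le M/\e$. Then for $0<\delta\le1$,
\[
\e^2\sum_{0\le s\le T\e^{-2}}\E\chi_\delta(H_{0,s}(A))\le C\delta.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta\ge\e$, since otherwise $\chi_\delta=0$. By Lemma \ref{lem:Two} there is an integer $1\le u\le C\delta^2\e^{-2}$ such that two $h$-paths at distance at most $\delta/\e$ coalesce within $u$ steps with probability at least $1/2$. For finite non-empty $F$, the number $|h_{0,u}(F)|-1$ is at most the number of consecutive pairs of $F$ that have not coalesced. So $\E|h_{0,u}(F)|\le|F|-\chi_\delta(F)/2$. Also
\[
|H_{0,u}(F)|\le|h_{0,u}(F)|+\sum_{x\in F}(|H_{0,u}(x)|-1).
\]
Let $\xi_s=H_{0,s}(A)$ and $f(s)=\E|\xi_s|$. Taking $F=\xi_s$ and using \eqref{eq:Count}, we get
\[
\tfrac12\E\chi_\delta(\xi_s)\le f(s)-f(s+u)+C\delta f(s).
\]
Under either hypothesis on $A$, \eqref{eq:Count} gives $f(s)\le C\e^{-1}/\sqrt{s+1}$ for $s\le u+T\e^{-2}$. The sum of the right side over $s\le T\e^{-2}$ is therefore at most $\sum_{s<u}f(s)+C\delta\e^{-2}\le C\delta\e^{-2}$.
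\end{proof}

\subsection{The range of the descendants of a vertex}

Put $\Gamma_t:=\max\{|x|:x\in H_{0,s}(0),\ 0\le s\le t\}$.

\begin{lemma}
\label{lem:Range}
\begin{itemize}
\item[(i)] For $1\le t\le\e^{-2}$ and $0<r\le1/\e$,
\[
\P(\Gamma_t>r)\le Ct^2r^{-4}+Ct\,\P(\Lambda>r/81).
\]
\item[(ii)] There is a $\theta_0\in(0,1)$ such that for $0<\theta\le\theta_0$ the sequence $(\e\Gamma_{[\theta]})_n$ is uniformly integrable, and for every $\delta>0$
\[
\limsup_{n\to\infty}\E(\e\Gamma_{[\theta]}-\delta)^+\le C_\delta\theta^{3/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $1\le t\le\e^{-2}$, and let $A$ be a finite set of diameter $d$. We first show that for all $r>0$,
\begin{equation}
\label{eq:Exit}
\P\Bigl(\max_{s\le t}\max H_{0,s}(A)>\max A+r\Bigr)\le C(1+\e d)\frac{\sqrt t}r.
\end{equation}
We may assume that $r\ge3\sigma\sqrt t$. By \eqref{eq:y}, \eqref{eq:Count} and \eqref{eq:Gain}, the non-negative variable $\max H_{0,t}(A)-\max h_{0,t}(A)$ has mean at most $C\e(t+d\sqrt t)\le C(1+\e d)\sqrt t$. Together with Lemma \ref{lem:Set}(iii), this bounds $\P(\max H_{0,t}(A)>\max A+r/2)$ by the right side of \eqref{eq:Exit}. At the first time $s\le t$ at which a descendant exceeds $\max A+r$, follow the $h$-path of the largest descendant. By Chebyshev's inequality, it exceeds $\max A+r/2$ at time $t$ with conditional probability at least $1/2$. This proves \eqref{eq:Exit}.

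Let $\tau$ be the first time at which $H_{0,\tau}(0)\not\subset[-r,r]$. By \eqref{eq:Count}, the probability that a descendant of $0$ at a time $s<t$ has an edge of horizontal length greater than $r$ is at most $Ct\,\P(\Lambda>r)$. If there is no such edge and $\tau\le t$, then $H_{0,\tau}(0)\subset[-2r,2r]$. On the event $\{\tau\le t,\ H_{0,\tau}(0)\subset[-2r,2r]\}$ apply the strong Markov property, and then \eqref{eq:Exit} and its mirror image with $d\le4r$. We obtain
\begin{equation}
\label{eq:HJ}
\P(\Gamma_t>3r)\le C(r^{-1}+\e)\sqrt t\;\P(\Gamma_t>r)+Ct\,\P(\Lambda>r)\qquad(r>0).
\end{equation}
Assertion (i) is trivial if $r\le\sqrt t$. Otherwise it follows by applying \eqref{eq:HJ} at $r/3$, $r/9$, $r/27$ and $r/81$.

For (ii) put $\varphi_n(\delta):=\E(\e\Gamma_{[\theta]}-\delta)^+$. This is finite, because $\E\Gamma_t\le\sum_{s<t}\E|H_{0,s}(0)|\,\E\Lambda$. Integrating \eqref{eq:HJ} over $r\ge\delta/\e$ and using \eqref{eq:lambda}, we get
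\begin{equation}
\label{eq:HJint}
\varphi_n(3\delta)\le C_1(1+\delta^{-1})\sqrt\theta\,\varphi_n(\delta)+C_\delta\e\lambda_n
\end{equation}
for a constant $C_1$. Choose $\theta_0$ with $2C_1\sqrt{\theta_0}\le1/2$. Then $\varphi_n(0)\le3+\varphi_n(3)\le3+\varphi_n(0)/2+o(1)$, so $\limsup_n\varphi_n(0)\le6$. Next, \eqref{eq:HJint} gives $\limsup_n\varphi_n(3^k)\le6\cdot2^{-k}$, which proves uniform integrability. The last assertion follows by applying \eqref{eq:HJint} at $\delta/3$, $\delta/9$ and $\delta/27$.
\end{proof}

\section{Tightness}
\label{sec:Tight}

\begin{proposition}
\label{prop:Tight}
Each $\XX_n$ is almost surely compact, and the sequence $\XX_n$ is tight in $\mathcal H$.
\end{proposition}

\begin{proof}
Since $\E\Lambda<\infty$, only finitely many edges meet any bounded set. This gives compactness. We verify \eqref{eq:TightCrit}, in which the constant factor $\sigma$ plays no role. Fix $M\ge1$, $\eta\in(0,1)$ and $\theta\in(0,1/8)$, and let
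\[
Q:=\{(x,t):|x|\le(M+2)\e^{-1},\ |t|\le(M+2)\e^{-2}\}.
\]
The expected number of vertices having an edge that meets $Q$ and has horizontal length greater than $\eta/\e$ is at most
\[
C\e^{-2}\E[\e^{-1}+\Lambda;\Lambda>\eta/\e]\le C_\eta\lambda_n.
\]

For large $n$ choose $J\ge0$ with $\theta\e^{-2}<2^J\le2\theta\e^{-2}$. For $0\le j\le J$ put
\[
\delta_j:=a\bigl(2^{-j/(4q)}+2^{-(J-j)/16}\bigr),
\]
where $a=a(\eta,q)>0$ is so small that $\sum_j\delta_j\le\eta$ for every $J$. Call $(x,s)$ a \emph{$j$-vertex} if $s\in2^j\Z$ and $x\in H_{s-2^j+1,s}(\Z)$. Call a $j$-vertex \emph{bad} if one of its descendants in the next $2^{j+2}$ steps is at distance greater than $\delta_j/\e$ from $x$.

By \eqref{eq:Density}, the expected number of $j$-vertices in $Q$ is at most $C\e^{-3}2^{-3j/2}$. The descendants of a vertex are independent of the earlier levels. By Lemma \ref{lem:Range}(i) and Markov's inequality, the expected number of bad $j$-vertices in $Q$ is therefore at most
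\[
C\e^{-3}2^{-3j/2}\bigl(2^{2j}\e^4\delta_j^{-4}+2^j\delta_j^{-q}\e^3\lambda_n\bigr)\le C_\eta\bigl(\sqrt\theta\,2^{-(J-j)/4}+\lambda_n2^{-j/4}\bigr).
\]
So, outside an event of probability at most $C_\eta(\sqrt\theta+\lambda_n)$, no edge of horizontal length greater than $\eta/\e$ meets $Q$, and $Q$ contains no bad $j$-vertex for any $j\le J$.

Assume that this is the case. Let $\pi\in\NN^n$, and let $s\ge\sigma_\pi$ be real with $|s|\le M\e^{-2}$ and $|\pi(s)|\le M/\e$. Put $s_0=\lceil s\rceil$, and let $s_j$ be the least multiple of $2^j$ that is at least $s_0+2^j-1$. Then $(\pi(s_j),s_j)$ is a $j$-vertex, and $0<s_{j+1}-s_j\le2^{j+2}$. The path moves at most $\eta/\e$ during $[s,s_0]$. By induction on $j\le J$, the vertex $(\pi(s_j),s_j)$ lies in $Q$, and $\pi$ stays within $\delta_j/\e$ of $\pi(s_j)$ during $[s_j,s_{j+1}]$. Since $s_{J+1}\ge s+\theta\e^{-2}$, we get $|\pi(t)-\pi(s)|\le2\eta/\e$ for $s\le t\le s+\theta\e^{-2}$. This proves \eqref{eq:TightCrit}.
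\end{proof}

\section{Evolution of the extreme descendants}
\label{sec:Edge}

We now also assume that $b_{\pm,n}\to b_\pm$.

\subsection{The speed of the rightmost descendant}

\begin{proposition}
\label{prop:Speed}
Let $t_n$ be integers with $\e^2t_n\to T\in(0,\infty)$. Let $A_n\subset\Z$ satisfy $|A_n|\le2$ and $\max A_n=0$. Then
\begin{equation}
\label{eq:Speed}
\e\,\E\max H_{0,t_n}(A_n)\to\sigma b_+T.
\end{equation}
Consequently,
\begin{equation}
\label{eq:NoCross}
\sup_{x\le y}\ \e\,\E\bigl(\max H_{0,t_n}(x)-\max H_{0,t_n}(y)\bigr)^+\to0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\theta\in(0,\theta_0]$ and $\delta\in(0,1]$. Put $u=[\theta]$ and $e_u=\E\max H_{0,u}(0)$. By \eqref{eq:Count}, both $\E|H_{0,s}(0)|$ and $\P(|H_{0,s}(0)|=1)$ are within $C\sqrt\theta$ of $1$ for $s\le u$. So \eqref{eq:y} and \eqref{eq:Gain} give
\begin{equation}
\label{eq:Short}
\limsup_{n\to\infty}\Bigl|\frac{e_u}{\e u}-\sigma b_+\Bigr|\le C\sqrt\theta.
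\end{equation}
Let $\xi_s=H_{0,s}(A_n)$ and $g(s)=\E\max\xi_s$. Then $g(0)=0$. Keeping only the descendants of $\max\xi_s$ shows that $g$ is non-decreasing and that $g(s+u)\ge g(s)+e_u$. Thus $g(t_n)\ge\lfloor t_n/u\rfloor e_u$. Letting $n\to\infty$ and then $\theta\downarrow0$ gives the lower bound in \eqref{eq:Speed}.

For the upper bound define, for $d\ge1$,
\[
\kappa(d):=\E\bigl(\max H_{0,u}(-d)-\max H_{0,u}(0)\bigr)^+.
\]
For large $n$ we have the following two bounds, uniformly in $d$. Comparing with the $h$-paths from $-d$ and $0$, and using Lemma \ref{lem:Two},
\[
\kappa(d)\le e_u+Cu^{1/3}\le C\theta/\e .
\]
If $d>\delta/\e$, then by Lemma \ref{lem:Range}(ii),
\[
\kappa(d)\le2\E\bigl(\Gamma_u-\delta/(2\e)\bigr)^+\le C_\delta\theta^{3/2}/\e .
\]
At most $\chi_\delta(\xi_s)$ points $x\in\xi_s$ satisfy $0<\max\xi_s-x\le\delta/\e$. Also $\E|\xi_s|\le C$ for $s\le t_n$. By the Markov property,
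\begin{align*}
g(s+u)-g(s)&\le e_u+\E\sum_{x\in\xi_s,\ x<\max\xi_s}\kappa(\max\xi_s-x)\\
&\le e_u+\frac{C\theta}\e\,\E\chi_\delta(\xi_s)+\frac{C_\delta\theta^{3/2}}\e.
\end{align*}
Sum this over $0\le s<t_n$. The sum of the left sides is at least $u(g(t_n)-g(u))$, and $g(u)\le e_u+\sup_d\kappa(d)\le C\theta/\e$. Multiplying by $\e/u$, and using Lemma \ref{lem:Close} and \eqref{eq:Short}, we obtain
\[
\limsup_{n\to\infty}\e g(t_n)\le\sigma b_+T+C\delta+C_\delta\sqrt\theta.
\]
Let $\theta\downarrow0$ and then $\delta\downarrow0$. This proves \eqref{eq:Speed}.

The expectation in \eqref{eq:NoCross} equals $\E\max H_{0,t_n}(\{x-y,0\})-\E\max H_{0,t_n}(0)$. As the sets $A_n$ in \eqref{eq:Speed} are arbitrary, \eqref{eq:NoCross} follows.
\end{proof}

\subsection{Joint evolution of the extreme descendants}

For $z=(x,s)\in\Q^2$ put $x_n=\lfloor\sigma x/\e\rfloor$ and $\xi^z_t=H_{[s],t}(x_n)$. Let $l^z_n$ and $r^z_n$ be the images under $S_n$ of the linear interpolations of $\min\xi^z_t$ and $\max\xi^z_t$. Because of crossings, they need not belong to $\XX_n$. We extend processes as constants before their starting times, and use locally uniform convergence.

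\begin{proposition}
\label{prop:Edges}
The family $(l^z_n,r^z_n)_{z\in\Q^2}$ converges in distribution to a system $(l^z,r^z)_{z\in\Q^2}$ of left-right coalescing Brownian motions with drifts $b_-,b_+$.
\end{proposition}

\begin{proof}
It suffices to consider finitely many of these processes, which we index by $i$. Let $s_i$ be the rescaled starting time and $\xi^i_t$ the set of descendants. Let $U^i_t$ be its minimum or maximum, according to the type. Put
\[
N^i_t:=\sum_{[s_i]\le v<t}\bigl(h_v(U^i_v)-U^i_v\bigr),\qquad Q^{ij}_t:=\sum_{[s_i]\vee[s_j]\le v<t}c(U^j_v-U^i_v).
\]
Since $U^i_v$ depends only on the levels before $v$, the process $N^i$ is a random walk with steps distributed as $X$, and $N^iN^j-Q^{ij}$ is a martingale. The process $U^i-N^i$ is non-decreasing for a maximum, and non-increasing for a minimum.

By \eqref{eq:Speed}, the total variation of $U^i-N^i$ over $O(\e^{-2})$ steps has mean $O(1/\e)$. Hence, on a bounded time interval, the rescaled descendants of $z$ stay in a large box with probability close to one, uniformly in $n$. On that event $l^z_n$ and $r^z_n$ inherit the modulus of continuity given by Proposition \ref{prop:Tight}, since at lattice times they are a minimum and a maximum of paths of $\XX_n$. So they are tight. The processes $\e N^i_{[t]}/\sigma$ are tight by Donsker's theorem. The processes $\e^2Q^{ij}_{[t]}/\sigma^2$ are tight, with Lipschitz limits, because $|c|\le\sigma^2$. Let $(\pi^i,W^i,q^{ij})$ be a joint subsequential limit of these three families. We verify the conditions of Lemma \ref{lem:Mart} in the filtration that it generates.

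For fixed $t$ the variables $(\e N^i_{[t]})^2$ are uniformly integrable. So $W^i$ and $W^iW^j-q^{ij}$ are martingales. Thus $W^i$ is a standard Brownian motion from time $s_i$ on, and $\langle W^i,W^j\rangle=q^{ij}$. By (A2), $q^{ij}$ is constant on every interval on which $\pi^i\ne\pi^j$.

Let $i$ be of right type, and let $s_i\le t<t'<t+\theta_0$. Write
\[
U^i_{[t']}-U^i_{[t]}=\bigl(\max H_{[t],[t']}(U^i_{[t]})-U^i_{[t]}\bigr)+E_n .
\]
By \eqref{eq:Speed}, the non-negative remainder satisfies $\e\E E_n\to0$. The first term is independent of the levels before $[t]$. After multiplication by $\e/\sigma$, it is uniformly integrable by Lemma \ref{lem:Range}(ii), and its mean tends to $b_+(t'-t)$. Therefore $\pi^i(t)-b_+t$, $t\ge s_i$, is a martingale. So $\pi^i(t)-W^i(t)-b_+t$ is a continuous martingale. It has finite variation, because $\pi^i-W^i$ is monotone, and hence it is constant. The left type is symmetric. This proves (a) and (b).

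For (c), fix rationals $s_i\vee s_j\le t<t'$. We claim that
\begin{equation}
\label{eq:Order}
\e\,\E\bigl[(U^i_{[t']}-U^j_{[t']})^+;\ U^i_{[t]}\le U^j_{[t]}\bigr]\to0.
\end{equation}
Suppose first that both are of right type. On the event in \eqref{eq:Order}, all points of $\xi^i_{[t]}$ are at most $U^j_{[t]}$. So the left side is at most $\E|\xi^i_{[t]}|\le C$ times the supremum in \eqref{eq:NoCross}. The case of two left types is symmetric. If $i$ is of left type and $j$ is of right type, then
\[
U^i_{[t']}-U^j_{[t']}\le h_{[t],[t']}(U^i_{[t]})-h_{[t],[t']}(U^j_{[t]}),
\]
and Lemma \ref{lem:Two} bounds the left side of \eqref{eq:Order} by $C\e^{1/3}$. This proves the claim. Hence, almost surely, $\pi^i(t)<\pi^j(t)$ implies $\pi^i(t')\le\pi^j(t')$. Condition (c) follows by continuity.
\end{proof}

\section{Proofs of Theorems \ref{thm:Main} and \ref{thm:Howard}}
\label{sec:Proof}

\subsection{Proof of Theorem \ref{thm:Main}}
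\label{subsec:ProofMain}

Tightness is Proposition \ref{prop:Tight}. Consider any subsequence along which $(\XX_n,(l^z_n,r^z_n)_{z\in\Q^2})$ converges in distribution, with limit $(\XX,(l^z,r^z)_{z\in\Q^2})$. By Skorokhod's theorem we may realise the networks on one probability space so that the convergence is almost sure. Then every path of $\XX$ is a limit of paths $\pi_n\in S_n(\NN^n)$. Conversely, every sequence of such paths has a subsequence that converges to a path of $\XX$.

By Proposition \ref{prop:Edges} and Theorem \ref{thm:SS}, the family $(l^z,r^z)$ determines a Brownian net $\NN$ with drifts $b_-,b_+$. The next two lemmas show that $\XX=\NN$, which proves the theorem.

\begin{lemma}
Almost surely $\NN\subset\XX$.
\end{lemma}

\begin{proof}
\emph{Step 1: $l^z,r^z\in\XX$.} Let $z=(x,s)$, and take rationals $s=t_0<\dots<t_k$. Put $p_0=x_n$ and $p_{i+1}=\max H_{[t_i],[t_{i+1}]}(p_i)$. Some path of $\NN^n$ starts at $(p_0,[t_0])$ and visits all the points $(p_i,[t_i])$. We have $p_i\le\max\xi^z_{[t_i]}$, and $\e\E(\max\xi^z_{[t_i]}-p_i)\to0$ by \eqref{eq:Speed}. So almost surely $\XX$ contains a path that starts at $z$ and agrees with $r^z$ at $t_0,\dots,t_k$. Let these finite sets of times increase to $\Q\cap[s,\infty)$. Since $\XX$ is compact, $r^z\in\XX$. By symmetry $l^z\in\XX$.

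\emph{Step 2: almost surely, for Lebesgue almost every $t$, the set $\XX$ is closed under hopping at time $t$ at finite positions.} For $s\in\Q$, an integer $M\ge1$ and $t\in(s,s+M)$, put
\[
F^n_t:=H_{[s],[t]}\bigl(\Z\cap[-M/\e,M/\e]\bigr).
\]
By Lemma \ref{lem:Close} and Fatou's lemma,
\[
\E\int_s^{s+M}\liminf_{n\to\infty}\chi_\delta(F^n_t)\,dt\le C\delta.
\]
Let $\delta\downarrow0$. We see that almost surely almost every $t$ has the following property: for all such $s,M$ with $t\in(s,s+M)$, there is a $\delta>0$ such that $\chi_\delta(F^n_t)=0$ for infinitely many $n$.

Take such a $t$, and let $\pi,\pi'\in\XX$ start before $t$ and satisfy $\pi(t)=\pi'(t)\in\R$. Choose a rational $s\in(\sigma_\pi\vee\sigma_{\pi'},t)$ at which both paths are finite, and then a large $M$. For large $n$, the discrete paths approximating $\pi$ and $\pi'$ both lie in $F^n_t$ at time $[t]$, at distance $o(1/\e)$ from each other. So for infinitely many $n$ they are at the same vertex at that time. Their concatenation then belongs to $\NN^n$, and in the limit the hopped path belongs to $\XX$.

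\emph{Step 3.} Consider a path obtained from the $l^z,r^z$ by hopping at times $t_1<\dots<t_k$. By \eqref{eq:Sticky}, or by coalescence when the two paths have the same drift, each $t_i$ is a limit of intersection times of the same two paths to which Step 2 applies. The paths obtained by hopping at these nearby times belong to $\XX$ by Steps 1 and 2, and they converge to the given path. The lemma now follows from Theorem \ref{thm:SS}(a).
\end{proof}

\begin{lemma}
Almost surely $\XX\subset\NN$.
\end{lemma}

\begin{proof}
\emph{Step 1: the sides of a wedge.} Fix $z=(x,s)\in\Q^2$, rationals $s'<s<t$ and an integer $M$. Consider
\[
\sum_{y\in H_{[s'],[s]}(\Z),\ -M/\e\le y\le x_n}\e\bigl(\max H_{[s],[t]}(y)-\max H_{[s],[t]}(x_n)\bigr)^+.
\]
By \eqref{eq:Density} the expected number of terms is bounded. By independence of the levels and \eqref{eq:NoCross}, the mean of the sum tends to $0$. So its lower limit is $0$ almost surely. It follows that almost surely, for all $z=(x,s)\in\Q^2$ and $\pi\in\XX$,
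\begin{equation}
\label{eq:Barrier}
\sigma_\pi<s\ \text{ and }\ -\infty<\pi(s)<x\quad\Longrightarrow\quad\pi\le r^z\text{ on }[s,\infty).
\end{equation}

Let $\widehat r,\widehat l$ bound a wedge $W$, and let $\pi\in\XX$ satisfy $(\pi(t),t)\in W$. We claim that
\begin{equation}
\label{eq:Between}
\widehat r(v)\le\pi(v)\le\widehat l(v)\qquad\text{for all real }v\in[\sigma_\pi,t].
\end{equation}
Suppose that $\pi(v)<\widehat r(v)$. By continuity there is a $z=(x,s)\in\Q^2$ with $v<s<t$ and $-\infty<\pi(s)<x<\widehat r(s)$. As $r^z$ does not cross $\widehat r$, \eqref{eq:Barrier} gives $\pi(t)\le r^z(t)\le\widehat r(t)$, which is false. The other inequality is symmetric.

\emph{Step 2: a backward estimate.} Fix rationals $t$, $a<a'$ and $\theta>0$. For integers $v\le[t]$ let
\[
\widehat\xi_v:=\{y\in\Z:H_{v,[t]}(y)\cap[\sigma a/\e,\sigma a'/\e]\ne\emptyset\}.
\]
This set depends only on the levels from $v$ on. If it is empty, then so are the sets at all earlier times. Let $G_n(\delta)$ be the event that
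\[
\diam\widehat\xi_v\le\delta/\e\quad\text{and}\quad\widehat\xi_{v-[\theta]}\ne\emptyset\qquad\text{for some }v\le[t].
\]
Let $v^*$ be the largest $v\le[t]$ for which $\widehat\xi_v$ is non-empty and has diameter at most $\delta/\e$. On $G_n(\delta)$ this time exists and $\widehat\xi_{v^*-[\theta]}\ne\emptyset$. In other words, $H_{v^*-[\theta],v^*}(\Z)$ meets $\widehat\xi_{v^*}$. The event $\{v^*=v\}$ and the set $\widehat\xi_v$ are independent of the levels before $v$. So by \eqref{eq:Density},
\[
\P(G_n(\delta))\le(\delta/\e+1)\rho([\theta])\le C_\theta(\delta+\e).
\]
By Fatou's lemma, almost surely the following holds. For all rational $t$, $a<a'$ and $\theta>0$, there is a $\delta>0$ such that $G_n(\delta)$ fails for infinitely many $n$.

\emph{Step 3: the bottom point of a wedge.} Suppose that $\pi\in\XX$ enters a wedge $W$ from outside. By \eqref{eq:Between}, the meeting time $u$ of the boundary paths $\widehat r,\widehat l$ is finite and $\sigma_\pi<u$. Choose rationals $t,a,a',\theta$ with $(\pi(t),t)\in W$ and
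\[
\widehat r(t)<a<\pi(t)<a'<\widehat l(t),\qquad0<\theta<u-\sigma_\pi.
\]
The paths approximating $\pi$ show that $\widehat\xi_{[u]-[\theta]}\ne\emptyset$ for large $n$.

Take any points $w_n\in\widehat\xi_{[u]}$, and paths from $(w_n,[u])$ that lie in $[\sigma a/\e,\sigma a'/\e]$ at time $[t]$. Every limit point of the rescaled paths is a path $\pi'\in\XX$ with $\sigma_{\pi'}=u$ and $\pi'(t)\in[a,a']$. By \eqref{eq:Between}, $\pi'(u)=\widehat r(u)=\widehat l(u)$. Hence $\e w_n/\sigma\to\widehat r(u)$ for every choice of the $w_n$, and so $\e\diam\widehat\xi_{[u]}\to0$. Thus, for every $\delta>0$, the event $G_n(\delta)$ occurs for all large $n$. This contradicts Step 2. The lemma follows from Theorem \ref{thm:SS}(b).
\end{proof}

\subsection{Proofs of Theorem \ref{thm:Howard} and the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:CV}]
The step $X$ is symmetric. Its absolute value is at most the distance to the $\zeta$-th open vertex on the right, which is a sum of $\zeta$ geometric variables. So $\E|X|^3\le C\E\zeta^3$, and (A1) holds. The sequence $(h_0(x)-x)_x$ is a square integrable factor of an i.i.d.\ sequence. It is therefore mixing, and (A2) holds. For (A3) let $d\ge1$, and choose $k$ with $\P(\zeta=k)>0$. With positive probability both $0$ and $d$ draw the value $k$, while on the next level the sites of $[-d-k,d]$ are closed and $d+1,\dots,d+k$ are open. Then $h_0(0)=h_0(d)=d+k$. Convergence to the web is the case $H^n_t(x)=\{h_t(x)\}$ of Theorem \ref{thm:Main}.
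\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Howard}]
(i) The Howard network is the case $\zeta\equiv1$ of Corollary \ref{cor:CV}, so (A1)--(A3) hold. Let $H^n_t(x)$ be $\Psi_t(x)$ at branching vertices and $\{h_t(x)\}$ elsewhere. Then $\E D_n=\beta_n\E D=O(\e_n)$. Dominated convergence, as in \eqref{eq:DCT}, gives $\E\psi_3(\e_nD)=o(\e_n^2)$. So (B2) holds with $q=3$.

The maps $h_t$ are non-decreasing and the $h$-paths are martingales. Hence $m^+(A)=\max A$ and $m^-(A)=\min A$. Since $\E X=0$, Theorem \ref{thm:Main} gives $\XX_n\Rightarrow\NN_{b_-,b_+}$ with the stated drifts. Finally, $\NN^n_{\rm How}\subset\NN^n$, and deleting the first step of a path of $\NN^n$ leaves a path of $\NN^n_{\rm How}$. By \eqref{eq:TightCrit}, the Hausdorff distance between $\overline{S_n(\NN^n_{\rm How})}$ and $\XX_n$ tends to $0$ in probability.

(ii) Suppose that the sequence is tight. Let $G_n$ be the event that some path has an edge of horizontal length greater than $1/(2\e_n)$ that starts in $[0,\e_n^{-1}]\times[0,\e_n^{-2}]$. By \eqref{eq:TightCrit}, $\P(G_n)\to0$.

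Put $p_n=\P(D>1/\e_n)$. For even $t\in[0,\e_n^{-2}]$, consider the event that level $t$ contains an open branching vertex with $0\le x\le1/\e_n$, and that the leftmost one satisfies $\diam\Psi_t(x)>1/\e_n$. These events are independent, and each implies $G_n$. The family $\Psi_t$ is independent of the set of open branching vertices of level $t$. As $b>0$, there is an $a>0$ such that each event has probability at least $ap_n$ for large $n$. Therefore $(1-ap_n)^{\e_n^{-2}/2}\to1$, that is, $\e_n^{-2}p_n\to0$. For $\e_n^{-1}\le r\le\e_{n+1}^{-1}$ we have $r^2\P(D>r)\le\e_{n+1}^{-2}p_n\le C\e_n^{-2}p_n$. So $r^2\P(D>r)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Indep}]
Here $c(d)=0$ for $d\ne0$. Until it hits $0$, the difference of two $h$-paths is an irreducible symmetric random walk, so (A3) holds. Conditions (B1) and (B2) are checked as in the proof of Theorem \ref{thm:Howard}(i), and Theorem \ref{thm:Main} applies.

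The necessity of the condition on $\diam\Psi$ is proved as in Theorem \ref{thm:Howard}(ii), with all vertices regarded as open. The box used there contains at least $\e_n^{-3}$ vertices with independent steps. So $\P(G_n)\to0$ also forces $\e_n^{-3}\P(|X|>1/\e_n)\to0$. Interpolating between $\e_n^{-1}$ and $\e_{n+1}^{-1}$ as before, we get $r^3\P(|X|>r)\to0$.
\end{proof}

\begin{remark}
For independent walks with binary branching the drifts can be made explicit. Let $X'$ be an independent copy of $X$, and let $\mathfrak a$ be the potential kernel of the walk with steps $X-X'$. It satisfies $\mathfrak a(0)=0$, $\E\mathfrak a(z+X-X')=\mathfrak a(z)+\one_{\{z=0\}}$ and $\mathfrak a(z)/|z|\to1/(2\sigma^2)$; see \cite{Sp76}. So $\mathfrak a(Z_t)$ is a martingale, with $Z$ as in Lemma \ref{lem:Two}. Since $\E|Z_t|$ is bounded and $\P(Z_t\ne0)\to0$, we get $\E|Z_t|\to2\sigma^2\mathfrak a(d)$. Hence
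\[
m^\pm(\{x,y\})=\frac{x+y}2\pm\sigma^2\mathfrak a(x-y).
\]
For $\Psi=\{X,X'\}$ this gives $b_\pm=\pm b\sigma$, which are the drifts found in \cite{SSY24}.
\end{remark}

\end{document}
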